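\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Bicriteria Maximization of General Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(\alpha,\beta)$-bicriteria algorithm collects an $\alpha$ fraction of the best feasible value while exceeding the constraint by a factor of at most $\beta$. For non-negative submodular functions and down-closed convex constraints, Feldman and Kuhnle obtained $(1/2-\eps,O(1/\eps))$. We characterize the optimal trade-off. For every $\beta>0$ there is a constant $\chi(\beta)$, given by a variational formula, such that $(\chi(\beta)-\eps,\beta)$ is achievable in polynomial time, while $(\chi(\beta)+\eps,\beta)$ requires exponentially many queries. The curve $\chi$ reaches $1/2$ at a point $\beta^*\in[1.5,1.518]$, and an explicit algorithm achieves $(1/2-\eps,1.518)$. Whether $\beta^*$ equals $3/2$ remains open.

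\medskip\noindent\textbf{keywords:} submodular function, bicriteria optimization, down-closed convex set, symmetry gap
\end{abstract}

\section{Introduction}

A function $f\colon2^\cN\to\mathbb R_{\ge0}$ on a finite ground set is \emph{submodular} if the gain $f(S\cup\{i\})-f(S)$ from a new element $i$ never increases as $S$ grows. We maximize such a function, without assuming monotonicity, under a constraint given by a down-closed convex set $\cP\subseteq[0,1]^\cN$. An \emph{$(\alpha,\beta)$-bicriteria algorithm} returns a solution in $\beta\cP$ whose expected value is at least $\alpha$ times the optimum over $\cP$. We call $\alpha$ its approximation ratio and $\beta$ its infeasibility ratio. Even without a constraint, $\alpha$ cannot exceed $1/2$~\cite{FMV}. Two questions arise. Which $\alpha$ is possible for a given $\beta$? And how large must $\beta$ be before the constraint stops costing anything?

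Three lines of work bear on these questions.
\begin{itemize}
\item Crawford~\cite{Cr} obtained $(1/2-\eps,O(\eps^{-2}))$ for knapsack constraints. Feldman and Kuhnle~\cite{FK} improved this to $(1/2-\eps,O(\eps^{-1}))$, for all solvable down-closed convex sets. They also showed that approaching $1/2$ requires $\beta\ge2\ln2\approx1.386$. Liu and Zhang~\cite{LZ} matched their guarantee for knapsack constraints with a number of queries linear in $|\cN|$.
\item For $\beta=1$, Aggarwal and Lu~\cite{AL} obtained $4/9$, and Aggarwal and Du~\cite{AD} obtained $0.4633$ and later $2\sqrt3-3$. Their algorithms combine online linear optimization with an inequality that holds up to a linear error term. The hardness for $\beta=1$ was improved to $8/17$~\cite{FK2} and to about $0.47044$~\cite{AL}.
\item Chen, Gao, Lin, Sun and Zhang~\cite{CGLSZ} then characterized the optimal ratio for $\beta=1$ as an infimum of symmetry gaps.
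\end{itemize}

\subsection{Our Results}

Table~\ref{tab} compares our results with the earlier bicriteria bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
&\textbf{Algorithm}&\textbf{Hardness}\\\hline
Ratio $1/2-\eps$, previously&$\beta=O(\eps^{-1})$ \cite{FK}&$\beta<2\ln2$ \cite{FK}\\
Ratio $1/2-\eps$, explicit&$\beta=1.518$ (Theorem~\ref{thm:explicit})&$\beta<3/2$ (Corollary~\ref{cor:threshold})\\
Ratio $1/2-\eps$, optimal&$\beta=\beta^*$ (Corollary~\ref{cor:threshold})&$\beta<\beta^*$ (Corollary~\ref{cor:threshold})\\
Every $\beta>0$, optimal&$\alpha=\chi(\beta)-\eps$ (Theorem~\ref{thm:curve})&$\alpha=\chi(\beta)+\eps$ (Theorem~\ref{thm:curve})
\end{tabular}
\caption{Bounds for general submodular functions and down-closed convex sets. In the first three rows, hardness means that the ratio $1/2-\eps$ is impossible for some $\eps>0$.}\label{tab}
\end{table}

\paragraph{An Explicit Algorithm.} Section~\ref{sec:explicit} gives a $(1/2-\eps,1.518)$-bicriteria algorithm whose running time is polynomial in $|\cN|$ and $1/\eps$. Its design follows the $0.4633$ result of~\cite{AD}. From there we take the map that is exponential on small coordinates and linear-fractional on large ones, and the idea of averaging two inequalities over time. The inequality for large coordinates refines one of~\cite{AL}, which by itself leads to $\beta=2$. The ingredient that we add is Lemma~\ref{lem:prefix}. It charges part of the loss on the large coordinates to a chain of integral points, which makes the averaging nearly lossless.

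\paragraph{The Optimal Trade-off.} Section~\ref{sec:curve} gives matching algorithms and hardness for every $\beta>0$, extending the theorem of~\cite{CGLSZ} for $\beta=1$. We follow their strategy of dualizing a first-order balance condition, with a second function for the small coordinates and one discarded range of scales. Our proof is self-contained, and uses compactness in place of their finite linear programs. The lower bound $\beta^*\ge3/2$ comes from reweighting the hard instance of~\cite{FK2}.

The function $\chi$ is not given in closed form, and the optimal algorithm uses constants that depend on $\beta$ and $\eps$ and for which we give no bound. We suspect that $\beta^*=3/2$, but prove only that $\beta^*$ exceeds this value by at most $1.2\%$.

\section{Preliminaries}

\subsection{Multilinear Extensions and Convex Sets}

Let $n=|\cN|$. We access $f$ through a value oracle and count real arithmetic at unit cost. The multilinear extension of $f$ is $F(x)=\E f(R(x))$, where $R(x)$ contains each $i$ independently with probability $x_i$. The set $\cP$ is compact, convex, down-closed and \emph{solvable}, meaning that linear functions can be maximized over it efficiently. Our algorithms return $x\in[0,1]^\cN\cap\beta\cP$, and we compare $\E F(x)$ with $\opt=\max_\cP F$.

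We assume that $\cP$ contains all unit vectors. An element violating this belongs to no feasible set and can be deleted. (If $F$ itself can be evaluated, one may rescale such coordinates instead, which preserves the fractional optimum.)

A continuous function on a box is \emph{DR-submodular} if its increments along each coordinate are non-increasing in the base point. When the gradient is Lipschitz, this says that all Hessian entries are non-positive almost everywhere. Such a function is concave along non-negative directions, and it stays DR-submodular under affine substitutions with a non-negative linear part. The function $F$ is DR-submodular, and $\partial_iF(x)$ does not depend on $x_i$. We write $\odot$ for the coordinate-wise product, and $x\oplus y=x+y-x\odot y$.

\begin{lemma}[Lemma 2.2 of~\cite{BFNS}, applied to $f(S\cup\cdot)$ and $f(S\setminus\cdot)$]\label{lem:sample}
If a random set $R$ contains each element with probability at most $\theta$, not necessarily independently, then $\E f(S\cup R)$ and $\E f(S\setminus R)$ are at least $(1-\theta)f(S)$ for every set $S$.
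\end{lemma}

\subsection{Comparisons}

Fix $f$ and a vector $p$, which we think of as a guess for an unknown vector $o$. For expressions $X,Y$ that may depend on $o$, write
\[
X\lesssim Y\qquad\text{if}\qquad X\le Y+\ip g{o-p}\ \text{ for a vector $g$ that does not depend on $o$.}
\]
Thus, $o_i$ may be replaced by $p_i$ whenever its coefficient does not depend on $o$. In every use below, $g_i$ is a sum or integral of values of $\partial_iF$, with bounded total absolute weight, at points determined by $p$. We can therefore sample in polynomial time an unbiased estimate of $g$ whose entries are $O(\max_Sf(S))$.

The next reduction is the one used in~\cite{PA,AL,AD}.

\begin{lemma}\label{lem:online}
Suppose that from each $p\in\cP$ we can sample in polynomial time a vector $x\in[0,1]^\cN$ with $x\le\beta p$, such that $\alpha F(o)\lesssim\E F(x)+\eps\cdot\opt$ for all $o\in\cP$. Then there is a polynomial time $(\alpha-2\eps,\beta)$-bicriteria algorithm.
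\end{lemma}
\begin{proof}
Let $m$ be the largest value of a set of size at most one. Then $m\le\opt$ and $\max_Sf(S)\le nm$. Online Frank--Wolfe~\cite{HK} chooses points $p_1,\dots,p_r\in\cP$, each with one linear maximization. For every sequence of reward vectors $\hat g_t$ of norm at most $G$, it guarantees
\[
\sum_t\ip{\hat g_t}{o-p_t}=O(G\sqrt n\,r^{3/4})\qquad\text{for all }o\in\cP.
\]
Let $\hat g_t$ be the estimate of the vector $g$ belonging to $p_t$, so that $G=O(n^{3/2}m)$. For $r=\mathrm{poly}(n/\eps)$ the average regret is at most $\eps\cdot\opt$. Return the vector $x$ of a uniformly random round. Averaging the assumed inequality, with $o$ an optimal solution, proves the lemma.
\end{proof}

\begin{lemma}\label{lem:minorant}
For all $o,p\in[0,1]^\cN$, $F(o)\gtrsim(1-\|p\|_\infty)F(\zero)$.
\end{lemma}
\begin{proof}
Number the elements so that $p_1\ge\dots\ge p_n\ge p_{n+1}:=0$, and let $d_i=f([i])-f([i-1])$. By submodularity,
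\[
F(o)\ge f(\varnothing)+\ip do\gtrsim f(\varnothing)+\ip dp=(1-p_1)f(\varnothing)+\sum_i(p_i-p_{i+1})f([i]).\qedhere
\]
\end{proof}

\section{A $(1/2-\eps,1.518)$-Bicriteria Algorithm}\label{sec:explicit}

This section proves the following theorem. Let $T=\frac{66}{23}\ln\frac{56}{33}=1.5175\ldots$.

\begin{theorem}\label{thm:explicit}
For every $\eps>0$, there is a $(1/2-\eps,T)$-bicriteria algorithm for maximizing the multilinear extension of a non-negative submodular function over a solvable down-closed convex set. Its running time is polynomial in $n$ and $1/\eps$.
\end{theorem}

The rounding lemmas of~\cite[Section 2.3]{FK} turn this into guarantees for sets. One obtains a set of expected value at least $(1/2-\eps)$ times the optimum that has size at most $\lceil TB\rceil$ under a cardinality bound $B$, has cost at most $TB$ under a knapsack budget $B$ (for constant $\eps$), or is a union of two independent sets under a matroid constraint.

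Given $p$, call $i$ \emph{small} if $p_i\le1/6$ and \emph{large} otherwise, and let $\cS$ and $\cL$ be the two classes. Define
\[
x_i=1-e^{-Tp_i}\quad(i\in\cS),\qquad\qquad x_i=q_i:=\frac{2p_i}{1+2p_i}\quad(i\in\cL).
\]
Since $q_i\le\frac32p_i$ on $\cL$, we have $x\le Tp$. By Lemma~\ref{lem:online}, Theorem~\ref{thm:explicit} follows from the next proposition.

\begin{proposition}\label{prop:explicit}
For all $o\in[0,1]^\cN$, $F(o)\lesssim2F(x)$.
\end{proposition}

Both sides of the inequality, including the linear term, are multilinear in $o$. We therefore assume that $o$ is integral. The proof uses the constants
\[
K=\frac75,\qquad c=1+\frac1{2K}=\frac{19}{14},\qquad\kappa=c+\frac K6=\frac{167}{105}.
\]

\subsection{Large Elements}\label{ssc:large}

In this subsection all vectors are indexed by $\cL$. Let $s_i=\frac12+p_i-2q_i$. The definition of $q_i$ gives
\begin{equation}\label{eq:id}
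p_i(1-q_i)=\tfrac12q_i,\qquad(1-p_i)q_i=\tfrac12(1-q_i)-s_i=\tfrac32q_i-p_i.
\end{equation}

\begin{observation}\label{obs:scalar}
For every $i\in\cL$, we have $0\le s_i\le1/6$ and $0\le q_i-Ks_i\le c(1-q_i)$.
\end{observation}
\begin{proof}
Put $r=2p_i-1\in(-2/3,1]$. Then $q_i=\frac{1+r}{2+r}$ and $s_i=\frac{r^2}{2(2+r)}$. The latter is convex in $r$ and equals $1/6$ at both ends of the range. Hence $Ks_i\le7/30<1/4<q_i$. Finally, $(q_i-Ks_i)/(1-q_i)=1+r-Kr^2/2\le c$.
\end{proof}

Number the large elements so that $s_1\ge s_2\ge\cdots$. For $\theta\in[0,1/6]$, the set $E_\theta=\{i:s_i>\theta\}$ is a prefix. Let $w_\theta$ be the characteristic vector of its complement in $\cL$.

Let $H$ and $\Psi$ be multilinear extensions of submodular functions on $\cL$. We assume that $H$ does not depend on $o$ and that $\Delta=\Psi-H$ is non-increasing. For a vector $y$, let $y^{[i]}$ be $y$ with its first $i$ coordinates replaced by those of $q$. Every multilinear $G$ obeys
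\begin{equation}\label{eq:tel}
G(y)-G(y^{[k]})=\sum_{i\le k}(y_i-q_i)\,\partial_iG(y^{[i]}).
\end{equation}
Define
\[
a_i=\partial_iH(\zero^{[i]}),\quad b_i=\partial_iH(\one^{[i]}),\quad d_i=\partial_iH(\one_{\{j>i\}}),\quad z_i=\partial_i\Psi(o^{[i]}),\quad e_i=\partial_i\Psi(\one^{[i]}).
\]
Only $z_i$ and $e_i$ depend on $o$. Submodularity and $\nabla\Psi\le\nabla H$ give $e_i\le z_i\le a_i$ and $e_i\le b_i\le d_i$.

\begin{lemma}\label{lem:prefix}
Let $E=[k]$ and $w=\one-\one_E$. Then
\[
\sum_{i\in E}(1-o_i)(b_i-z_i)\lesssim\Delta(w)-\Delta(\one)+\frac12\sum_{i\in E}(d_i-b_i).
\]
\end{lemma}
\begin{proof}
Let $y=o\vee w$, and raise the coordinates of $y$ to $1$ in order. When coordinate $i$ is raised, the other coordinates are at least those of $o^{[i]}$. So $\Psi(\one)-\Psi(y)\le\sum_{i\in E}(1-o_i)z_i$. Since $\Delta(y)\le\Delta(w)$, this gives
\begin{equation}\label{eq:raise}
-\sum_{i\in E}(1-o_i)z_i\le H(y)-H(\one)+\Delta(w)-\Delta(\one).
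\end{equation}
Next, $w^{[i]}\le y^{[i]}\le\one^{[i]}$, with equality for $i=k$. By~\eqref{eq:tel} and~\eqref{eq:id},
\begin{align*}
H(y)-H(\one^{[k]})&\le\sum_{i\in E}\big[o_i(1-q_i)\,\partial_iH(w^{[i]})-(1-o_i)q_ib_i\big]\\
&\lesssim\tfrac12\big[H(\one^{[k]})-H(w)\big]-\sum_{i\in E}(\tfrac32q_i-p_i)b_i.
\end{align*}
Substitute $H(\one^{[k]})=H(\one)-\sum_{i\in E}(1-q_i)b_i$ and $H(w)=H(\one)-\sum_{i\in E}d_i$. This yields
\[
H(y)-H(\one)\lesssim\sum_{i\in E}\big[\tfrac12d_i-(\tfrac32-p_i)b_i\big].
\]
Insert this into~\eqref{eq:raise} and add $\sum_{i\in E}(1-o_i)b_i\lesssim\sum_{i\in E}(1-p_i)b_i$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $N=2H(q)-\frac12H(\zero)-\frac13H(\one)-\int_0^{1/6}H(w_\theta)\,d\theta$. Then
\[
\Psi(o)\lesssim N+(1+c)\Delta(q)+K\int_0^{1/6}\Delta(w_\theta)\,d\theta-\kappa\Delta(\one).
\]
In particular, $H(o)\lesssim N$.
\end{lemma}
\begin{proof}
By~\eqref{eq:tel} and $z_i\le a_i$,
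\begin{equation}\label{eq:split}
\Psi(o)-\Psi(q)\le\sum_i\big[o_i(1-q_i)a_i-(1-o_i)q_ib_i\big]+\sum_i(1-o_i)q_i(b_i-z_i).
\end{equation}
By~\eqref{eq:id} and~\eqref{eq:tel}, the first sum is
\[
\lesssim\tfrac12\big[H(q)-H(\zero)\big]+\tfrac12\big[H(q)-H(\one)\big]+\sum_is_ib_i.
\]
In the second sum, write $q_i=(q_i-Ks_i)+Ks_i$. Since $b_i-z_i\le b_i-e_i$ and $b_i-e_i\ge0$, Observation~\ref{obs:scalar} bounds the contribution of the terms $q_i-Ks_i$ by
\[
c\sum_i(1-q_i)(b_i-e_i)=c\big[\Delta(q)-\Delta(\one)\big].
\]
For the terms $Ks_i$, apply Lemma~\ref{lem:prefix} to $E_\theta$ and integrate over $\theta$. Their contribution is
\[
\lesssim K\int_0^{1/6}\big[\Delta(w_\theta)-\Delta(\one)\big]\,d\theta+\frac K2\sum_is_i(d_i-b_i).
\]
Finally, $K\le2$ and $b_i\le d_i$ give
\[
\sum_is_ib_i+\frac K2\sum_is_i(d_i-b_i)\le\sum_is_id_i=\int_0^{1/6}\big[H(\one)-H(w_\theta)\big]\,d\theta.
\]
Adding these bounds in~\eqref{eq:split} proves the first claim. The second is the case $\Psi=H$.
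\end{proof}

\subsection{Small Elements}

Write points as pairs (small part, large part). For $t\in[0,T]$, let $v_i(t)=1-e^{-tp_i}$ for $i\in\cS$, and set
\[
H_t(y)=F(v(t),y),\qquad\Psi_t(y)=F(v(t)\oplus o_\cS,\,y),\qquad\Delta_t=\Psi_t-H_t.
\]
These functions satisfy the assumptions of Section~\ref{ssc:large}. We follow five non-negative functions of $t$:
\[
M=H_t(q),\quad A=H_t(\zero),\quad B=H_t(\one),\quad C=6\int_0^{1/6}H_t(w_\theta)\,d\theta,\quad Z=\Psi_t(\one).
\]
Note that $M(T)=F(x)$.

\begin{lemma}\label{lem:two}
Let $U=2M-\frac12A-\frac13B-\frac16C+Z(0)-Z$. At every time $t\in[0,T]$,
\begin{align}
F(o)&\lesssim U+A',\label{eq:I}\\
F(o)&\lesssim U+(1+c)M'+\tfrac K6C'+\kappa(B-Z).\label{eq:II}
\end{align}
\end{lemma}
\begin{proof}
The difference $\Psi_t-\Psi_0$ is non-increasing, so $F(o)=\Psi_0(o_\cL)\le\Psi_t(o_\cL)+Z(0)-Z(t)$. For $y$ not depending on $o$, concavity along non-negative directions gives
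\[
\Delta_t(y)\le\sum_{i\in\cS}o_i(1-v_i(t))\,\partial_iF(v(t),y)\lesssim\frac d{dt}H_t(y).
\]
Now~\eqref{eq:I} follows from $\Psi_t(o_\cL)\le H_t(o_\cL)+\Delta_t(\zero)$ and the second claim of Lemma~\ref{lem:large}. Inequality~\eqref{eq:II} follows from its first claim.
\end{proof}

The next lemma limits the harm that the small elements can cause through non-monotonicity.

\begin{lemma}\label{lem:harm}
The following hold on $[0,T]$.
\begin{enumerate}
\item[(a)] $Z(t)\ge e^{-t/6}Z(0)$, and $e^{t/6}B(t)$ is non-decreasing.
\item[(b)] $Z(t)\gtrsim\frac56B(t)$.
\item[(c)] $C''(t)\le B(t)/36$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:sample}, because $v(t+h)=v(t)\oplus v(h)$ and $\|v(h)\|_\infty\le1-e^{-h/6}$. Part (b) is Lemma~\ref{lem:minorant} for the function $F(v(t)\oplus\cdot\,,\one)$ on $\cS$.

For (c), write $v=v(t)$. The Hessian of $F$ has non-positive entries, so for every $y$,
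\[
\frac{d^2}{dt^2}H_t(y)\le-\sum_{i\in\cS}p_i^2(1-v_i)\,\partial_iF(v,y)\le-\sum_{i\in\cS}p_i^2(1-v_i)\,\partial_iF(v,\one).
\]
The vector $a$ with $a_i=36p_i^2$ lies in $[0,1]^\cS$. Hence
\[
0\le F(v\oplus a,\one)\le B(t)+36\sum_{i\in\cS}p_i^2(1-v_i)\,\partial_iF(v,\one),
\]
which bounds the previous expression by $B(t)/36$.
\end{proof}

\subsection{Averaging over Time}

Define the weights
\[
\sigma(t)=\tfrac12e^{23t/66},\qquad m(t)=\int_0^t\sigma=\tfrac{33}{23}\big(e^{23t/66}-1\big),\qquad\mu=\tfrac12(1-m),\qquad\lambda=\tfrac{28}{33}m.
\]
Then $m(T)=1$, $\mu+\lambda=\sigma$ and $(1+c)\lambda=2m$. Let $\rho=\sigma+\kappa\lambda$. The following estimates are verified in Appendix~\ref{app}.

\begin{observation}\label{obs:num}
We have $K\int_0^T\lambda<\int_0^T(1-m)<1$, and
\[
\int_0^{1.1}\!\rho\,e^{-t/6}dt>1,\quad\int_0^{1.1}\!\Big(\kappa\lambda-\frac\sigma3\Big)^+e^{-t/6}dt<0.232,\quad\int_{1.1}^T\frac{7\sigma-\kappa\lambda}6\,e^{-t/6}dt>0.245.
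\]
Moreover, $7\sigma-\kappa\lambda>1$ on $[0,T]$.
\end{observation}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
Multiply~\eqref{eq:I} by $\mu$ and~\eqref{eq:II} by $\lambda$, add, and integrate over $[0,T]$. The left side is $F(o)$. We bound the right side one function at a time.

The terms in $M$ give $\int(2\sigma M+2mM')=2M(T)=2F(x)$. The terms in $A$ give $\int(\mu A)'=-A(0)/2\le0$.

For the terms in $C$, let $\vartheta=K\int\lambda\big/\int(1-m)<1$ and $Q(t)=\int_0^t[\vartheta(1-m)-K\lambda]$. The function $Q$ is concave and vanishes at $0$ and $T$, and $0\le Q\le1$. Since $C\ge0$, two integrations by parts and Lemma~\ref{lem:harm}(c) give
\[
\frac16\int(K\lambda C'-\sigma C)\le\frac16\int(K\lambda C'-\vartheta\sigma C)\le-\frac16\int Q'C'=\frac16\int QC''\le\frac1{216}\int B.
\]

For the terms in $Z$, use Lemma~\ref{lem:harm}(a) before time $1.1$ and Lemma~\ref{lem:harm}(b) after it. By Observation~\ref{obs:num},
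\[
Z(0)-\int_0^T\rho Z\lesssim-\frac56\int_{1.1}^T\rho B.
\]

Altogether, $F(o)\lesssim2F(x)+\int_0^T\eta B$, where
\[
\eta=\frac1{216}+\begin{cases}\kappa\lambda-\sigma/3&\text{if }t\le1.1,\\-(7\sigma-\kappa\lambda)/6&\text{if }t>1.1.\end{cases}
\]
The function $\eta$ is negative after time $1.1$, and $e^{t/6}B(t)$ is non-negative and non-decreasing. Therefore,
\[
\int_0^T\eta B\le e^{1.1/6}B(1.1)\Big(0.232-0.245+\frac T{216}\Big)\le0.\qedhere
\]
\end{proof}

\section{The Optimal Trade-off}\label{sec:curve}

For $\pi\in(0,1)^k$ and $u,v\in[0,1]^k$, write $\bar z=\pi\odot u+(\one-\pi)\odot v$. Here $u_j$ and $v_j$ stand for the fractions taken from the optimal and the non-optimal elements of a block in which a $\pi_j$ fraction is optimal. The following is a variant of the balanced tests of~\cite{CGLSZ}.

\begin{definition}
A \emph{test} consists of a rational vector $\pi\in(0,1)^k$ and a non-negative DR-submodular function $J$ on $[0,1]^{2k}$ with $J(\one,\zero)>0$, such that for some $\tau>0$,
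\[
J(u,v)=J(\bar z,\bar z)\qquad\text{whenever }\|u-v\|_\infty\le\tau.
\]
For $\beta>0$, let
\[
\chi(\beta)=\inf_{k,\pi,J}\ \frac{\max\{J(z,z):z\in[0,1]^k,\ z\le\beta\pi\}}{J(\one,\zero)}.
\]
\end{definition}

\begin{theorem}\label{thm:curve}
Fix constants $\beta,\eps>0$. There is a polynomial time $(\chi(\beta)-\eps,\beta)$-bicriteria algorithm for maximizing the multilinear extension of a non-negative submodular function over a solvable down-closed convex set. No algorithm making $2^{o(n)}$ value queries achieves $(\chi(\beta)+\eps,\beta)$, even for partition matroids, whether it outputs sets or fractional solutions.
\end{theorem}

Section~\ref{ssc:hard} proves the hardness. Section~\ref{ssc:tests} constructs tests from first-order conditions, and Section~\ref{ssc:alg} dualizes these conditions to obtain the algorithm.

\subsection{Inapproximability}\label{ssc:hard}

The argument is the usual one for symmetry gaps~\cite{Vo}. Given a test, take blocks $\cN_1,\dots,\cN_k$ whose sizes are fixed positive proportions of $n$. Allow at most $\pi_j|\cN_j|$ elements from block $j$, and let $O$ contain exactly that many uniformly random elements of each block. For a set $S$, let $u_j(S)$, $v_j(S)$ and $z_j(S)$ be the fractions of $\cN_j\cap O$, $\cN_j\setminus O$ and $\cN_j$ that lie in $S$. Then
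\[
f_O(S)=J(u(S),v(S))\qquad\text{and}\qquad f_0(S)=J(z(S),z(S))
\]
are non-negative and submodular, and the feasible set $O$ has $f_O(O)=J(\one,\zero)$. By Hoeffding's inequality, $f_O(S)=f_0(S)$ with probability $1-e^{-\Omega(n)}$ for each fixed $S$.

Fix the random bits of an algorithm making $2^{o(n)}$ queries, and let $x$ be its output on $f_0$. With probability $1-o(1)$, it receives the same answers on $f_O$ and outputs the same $x$. As $R(x)$ is independent of $O$, the expected value of this output under $f_O$ is at most $\E f_0(R(x))+o(1)$. By concentration and continuity, this is $J(z,z)+o(1)$, where $z_j$ is the mean of $x$ on $\cN_j$. An infeasibility ratio of $\beta$ forces $z\le\beta\pi$. Choosing a nearly optimal test proves the hardness in Theorem~\ref{thm:curve}.

\subsection{Constructing Tests}\label{ssc:tests}

Elements with a tiny guess $p_i$ need separate treatment. We describe them by a variable $y$, the multiple of $p$ taken on them, and by a function $\Delta$, the gain from adding the optimal ones. Write $C^{1,1}$ for functions with a Lipschitz gradient, and call $\{u=v\}$ the \emph{diagonal}.

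\begin{lemma}\label{lem:test}
For every rational $\pi\in(0,1)^k$ and all $\beta,\eps,\Lambda>0$ there is $Y\ge\beta$ with the following property. Let $\Phi(u,v,y)$ and $\Delta(u,v,y)$ be $C^{1,1}$ functions on $[0,1]^{2k}\times[0,Y]$, with $\Phi(z,z,y)$ smooth, such that:
\begin{enumerate}
\item[(a)] $\Phi\ge0$, $\partial_y\Phi\ge0$, $\Delta$ is non-increasing, and $\Phi$ and $\Phi+\Delta$ are DR-submodular;
\item[(b)] $\Delta\ge0$, and all of $\Delta$, $|\partial_{u_j}\Delta|$, $|\partial_{v_j}\Delta|$, $(1+y)|\partial_y\Delta|$ are at most $\Lambda$;
\item[(c)] on the diagonal, $(1-\pi_j)\partial_{u_j}\Phi=\pi_j\partial_{v_j}\Phi$ for all $j$, and $\Delta\le\partial_y\Phi$.
\end{enumerate}
Then there is a test $((\pi_0,\pi),J)$ with one additional block such that $J(\one,\zero)\ge(\Phi+\Delta)(\one,\zero,0)$ and
\[
J\big((z_0,z),(z_0,z)\big)\le\Phi(z,z,\beta)+\eps\qquad\text{for all $z\in[0,1]^k$ and }z_0\le\beta\pi_0.
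\]
\end{lemma}
\begin{proof}
We modify the functions in three steps, and then define $J$.

\emph{Step 1: removing the dependence on large $y$.} Take $Y\ge4$. Let $\psi(y)=((1-y/Y)^+)^4$ and $\phi(y)=\int_0^y\psi$, so that $y/5\le\phi(y)\le y$ on $[0,Y]$. Let
\[
R=\Lambda+\Lambda\sum_j\frac{1-\bar z_j}{\pi_j(1-\pi_j)},\qquad\Gamma(y)=\int_0^y\!\int_s^\infty\frac{3\Lambda|\psi'(r)|}{1+\phi(r)}\,dr\,ds.
\]
Then $R\ge\Lambda$, the derivatives of $R$ in $u$ and $v$ are at most $-\Lambda$, and $\Gamma'(0)=O(\Lambda\log Y/Y)$. For $y\ge0$ define
\[
\Phi_1=\Phi(u,v,\phi(y))+(1-\psi)R+\Gamma,\qquad\Delta_1=\psi\cdot\Delta(u,v,\phi(y)).
\]
For $y\ge Y$, the function $\Phi_1$ does not depend on $y$, and $\Delta_1=0$. The function $\Delta_1$ is non-increasing.

We claim that $\Phi_1+\theta\Delta_1$ is DR-submodular for every $\theta\in[0,1]$. Using subscripts for derivatives, with $a,b$ among the coordinates of $(u,v)$, its Hessian entries are
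\begin{align*}
ab:\quad&\Phi_{ab}+\theta\psi\Delta_{ab},\\
ay:\quad&\psi(\Phi_{ay}+\theta\psi\Delta_{ay})+\psi'(\theta\Delta_a-R_a),\\
yy:\quad&\psi^2(\Phi_{yy}+\theta\psi\Delta_{yy})+\psi'\Phi_y+\psi''(\theta\Delta-R)+(3\theta\psi\psi'\Delta_y+\Gamma'').
\end{align*}
Each displayed group is non-positive by (a) and (b), which proves the claim.

Let $H_1(z,y)=\Phi_1(z,z,y)$. For $y\le\beta$ we have $H_1(z,y)\le\Phi(z,z,\beta)+\frac{4\beta}Y\max R+\beta\Gamma'(0)$. Fix $Y$ so that the last two terms total at most $\eps/2$. This choice does not depend on $\Phi$ or $\Delta$.

\emph{Step 2: a variable $w\in[0,1]$ for the optimal elements of the new block.} Let $h=\partial_yH_1(\bar z,y)$, which is non-increasing in $(u,v,y)$. It obeys $h\ge\Lambda|\psi'|$ everywhere, and by (c), $h\ge\Delta_1+\Lambda|\psi'|$ on the diagonal. Let $\xi$ have a smooth density supported in $[0,4\Lambda/Y]$, and put
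\[
E=\E\max\{\Delta_1+\psi\xi,\ h\}.
\]
Then $E$ is non-increasing and $E\ge\Delta_1$. For $y<Y$ we have $|\psi'|=4\psi/(Y-y)$. Hence $E=h$ on the diagonal, and also whenever $y\ge Y-2$. The expectation smooths the maximum on the remaining region, so $E$ is $C^{1,1}$.

For a small $\rho>0$, let $\omega(w)=\rho(1-e^{-w/\rho})$ and
\[
G=\Phi_1+(w-\omega)\Delta_1+\omega E.
\]
The derivative $\partial_wG=(1-\omega')\Delta_1+\omega'E$ is non-increasing in all variables. By Step 1, the other Hessian entries of $G$ are at most $O(\rho)$. Also $G\ge0$, and $G\ge\Phi+\Delta$ at $(u,v,w,y)=(\one,\zero,1,0)$.

\emph{Step 3: hiding.} Compare $G$ with the DR-submodular function $\bar G=H_1(\bar z,w+y)$. By (c) and Step 2, the two agree in value and gradient when $u=v$ and $w=0$. They also agree in this sense when $u=v$ and $y\ge Y$. Let $\tilde\psi$ be smooth, equal to $1$ on $[0,Y]$ and to $0$ from $Y+1$ on, and let $d=\|(u-v,\tilde\psi(y)w)\|_2$. Then
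\[
|G-\bar G|=O(d^2),\qquad\|\nabla(G-\bar G)\|=O(d),
\]
with constants that may depend on $\rho$.

We now use a logarithmic cutoff, as in~\cite{Vo}. Let $\zeta_0\colon\mathbb R\to[0,1]$ be smooth, equal to $0$ below $-2$ and to $1$ above $-1$. For a small $\delta>0$, let $\zeta=\zeta_0(\delta\ln d)$ and $\hat G=\zeta G+(1-\zeta)\bar G$. The first and second derivatives of $\zeta$ are $O(\delta/d)$ and $O(\delta/d^2)$. So the Hessian of $\hat G$ differs from $\zeta\nabla^2G+(1-\zeta)\nabla^2\bar G$ by $O(\delta)$. Choosing first $\rho$ and then $\delta$, we can make the positive Hessian entries of $\hat G$ arbitrarily small. Entries involving $w$ or $y$ vanish for $y\ge Y+1$.

To remove the positive entries, let $s=\sum_j\bar z_j$ and
\[
V=V_0-s^2-(k+1-s)\big((Y+3-w-y)^+\big)^3,
\]
with the constant $V_0$ large enough that $V>0$. This function is bounded and DR-submodular. Its Hessian entries in $(u,v)$ are negative and bounded away from $0$, and so are all its entries for $y\le Y+1$. Fix $\nu>0$ with $\nu V_0\le\eps/2$. Then $\hat G+\nu V$ is DR-submodular for suitable $\rho$ and $\delta$.

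\emph{The test.} Let $J$ be $\hat G+\nu V$ evaluated at $w=u_0$ and $y=(1-\pi_0)v_0/\pi_0$. Then $w+y=\bar z_0/\pi_0$. Suppose that $|u_j-v_j|\le\tau$ for $j=0,\dots,k$. Either $y\ge Y+1$, or $w\le\tau+2\pi_0(Y+1)$ (taking $\pi_0\le1/2$). For small $\tau$ and $\pi_0$, both cases give $d\le e^{-2/\delta}$. Thus $J=\bar G+\nu V$ at such points, and this depends only on $(\bar z_0,\bar z)$. So $J$ is a test, and the upper bound in the lemma follows from Step 1. At $(\one,\zero)$ we have $d\ge1$ and $\hat G=G$, which gives the lower bound.
\end{proof}

\subsection{Bicriteria Algorithm}\label{ssc:alg}

Fix $\beta>0$ and $\eps\in(0,1/4)$. Constants in $O(\eps)$ may depend on $\beta$. A constant test shows that $\chi(\beta)\le1$. We first obtain a comparison that ignores one range of values of $p_i$.

\begin{lemma}\label{lem:scale}
For every $\eta\in(0,1)$ there are $\eta'\in(0,\eta)$ and a polynomial time rule that samples from $p\in\cP$ a vector $x\in[0,1]^\cN$ with $x\le\beta p$, such that for all $o\in\cP$,
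\[
\chi(\beta)F(o')\lesssim\E F(x)+O(\eps)\cdot\opt.
\]
Here $o'$ is obtained from $o$ by zeroing the coordinates with $\eta'\le p_i<\eta$.
\end{lemma}
\begin{proof}
The rule and the vector $g$ will be unaffected by scaling $f$, except that $g$ scales with it. So it suffices to prove the inequality with $1$ in place of $\opt$, for all instances with $\opt\le1$.

\emph{Reduction to a fixed dimension.} Choose rationals $\pi_1,\dots,\pi_k\in(0,1)$ such that each number $r\in[\eta,1]$ has some $\pi_j$ in $[(1-\eps)r,r]$. If $p_i\ge\eta$, let $j(i)$ be such an index for $p_i$, and put $\bar o_i=o_i\pi_{j(i)}/p_i$. Define
\[
X_i(u,v,w,y)=\begin{cases}\bar o_iu_{j(i)}+(1-\bar o_i)v_{j(i)}&\text{if }p_i\ge\eta,\\wo_i+yp_i&\text{if }p_i<\eta',\\0&\text{otherwise,}\end{cases}
\qquad G=F(X)+\eps(w+y).
\]
The function $G$ is non-negative and DR-submodular for $u,v\in[0,1]^k$, $0\le w\le w_0:=1-2\eps$ and $0\le y\le\eps/\eta'$. Since $X\le o+(y+1/\eta)p$, concavity along rays gives $F(X)\le1+y+1/\eta$.

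Below we choose $Y$ independently of $\eta'$. We then take $\eta'$ so small that
\begin{equation}\label{eq:eta}
\frac{Y+2+1/\eta}{\eps/\eta'-Y-1}\le\eps,\qquad\eta'(Y+2+1/\eta)\le\eps w_0,
\end{equation}
with the denominator positive. As $F(X)$ is concave in $y$ and non-negative, the first inequality gives $\partial_yG\ge0$ for $y\le Y+1$.

Let $D(u,v,y)=G(u,v,w_0,y)-G(u,v,0,y)$. This function is non-increasing, and $D\le D(\zero,\zero,0)\le2$. Its minimum over $y\le Y+1$ is $\underline D:=D(\one,\one,Y+1)$.

Next we smooth. Let $\eps_0=\eps\min\{1,\beta\}$. Take independent variables with fixed smooth densities:
\[
\xi_j\in[0,\eps_0\pi_j]\ \ (j\in[k]),\qquad\xi'\in[1-2\eps,1-\eps],\qquad\xi''\in[0,\eps_0].
\]
Put $\tilde u=(1-\eps)u+\xi$, $\tilde v=(1-\eps)v+\xi$ and $\tilde y=\xi'y+\xi''$, and define
\[
\Phi(u,v,y)=\E\,G(\tilde u,\tilde v,0,\tilde y),\qquad\Delta(u,v,y)=\E\,D(\tilde u,\tilde v,\tilde y).
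\]
Condition (a) of Lemma~\ref{lem:test} holds. Integrating by parts against the densities gives two further bounds.
\begin{itemize}
\item The derivatives of $D$ all have the same sign, and $\underline D\le D\le2$. So $|\partial_{u_j}\Delta|$, $|\partial_{v_j}\Delta|$ and $(1+y)|\partial_y\Delta|$ are at most $\Lambda_0(2-\underline D)$, where $\Lambda_0\ge1$ depends only on the densities. Here $\xi'$ handles the factor $y$.
\item The Hessian entries of $G$ all have the same sign, and their sum over $(u,v,y)$ is a sum of second derivatives with respect to $\xi_1,\dots,\xi_k,\xi''$. So the Hessians of $\Phi$ and $\Phi+\Delta$ are bounded independently of the instance. The same holds for the derivatives of $\Phi(z,z,y)$ of each order.
\end{itemize}
Let $Y$ be given by Lemma~\ref{lem:test} for $\Lambda=2\Lambda_0$, and choose $\eta'$ as in~\eqref{eq:eta}.

\emph{The missing conditions hold up to linear terms.} When $u=v$ and $w=0$, the point $X$ does not depend on $o$. On the diagonal we therefore have
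\begin{equation}\label{eq:c1}
(1-\pi_j)\partial_{u_j}\Phi-\pi_j\partial_{v_j}\Phi=(1-\eps)\sum_{i:j(i)=j}\frac{\pi_j}{p_i}(o_i-p_i)\,\E\,\partial_iF(X).
\end{equation}
Also on the diagonal, concavity in $w$, $\partial_yG\ge0$ and $\xi'\ge w_0$ give
\begin{equation}\label{eq:c2}
\Delta\le w_0\,\E\,\partial_wG\lesssim w_0\,\E\,\partial_yG\le\partial_y\Phi,
\end{equation}
with the derivatives of $G$ taken at $w=0$. Finally, apply Lemma~\ref{lem:minorant} to the function $a\mapsto F(X(\one,\one,0,Y+1)+w_0a)$ on the elements with $p_i<\eta'$. With~\eqref{eq:eta}, this gives
\begin{equation}\label{eq:c3}
\underline D\gtrsim\eps w_0-\eta'(Y+2+1/\eta)\ge0.
\end{equation}

\emph{Duality.} Let $\cK$ be the closed convex hull, in $C^1\times C^1\times\mathbb R$, of the triples $(\Phi,\Delta,\underline D)$ arising from all instances $(f,\cP,o,p)$ with $\opt\le1$. By the Arzel\`a--Ascoli theorem, $\cK$ is compact. Its members retain condition (a), the inequalities $\underline D\le\Delta\le2$, and the two itemized bounds. Consider the following continuous affine functionals on $\cK$:
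\begin{enumerate}
\item[(i)] $\chi(\beta)(\Phi+\Delta)(\one,\zero,0)-\Phi(z,z,\beta)-2\eps$, for $z\in[0,1]^k$ with $z\le\beta\pi$;
\item[(ii)] $\pm\big((1-\pi_j)\partial_{u_j}\Phi-\pi_j\partial_{v_j}\Phi\big)$ and $\partial_y\Phi-\Delta$ at points of the diagonal, and $\underline D$.
\end{enumerate}
If all functionals of type (ii) are non-negative at a member of $\cK$, then Lemma~\ref{lem:test} applies to it. By the definition of $\chi(\beta)$, some functional of type (i) is then negative. So at each member of $\cK$ some functional is negative, and by compactness finitely many functionals suffice.

These functionals map $\cK$ to a compact convex set that misses the non-negative orthant. By separation, a non-negative combination of them is negative on all of $\cK$. The weights of type (i) cannot all vanish, since the functionals of type (ii) are non-negative for $f\equiv0$. Normalize the weights of type (i) to a probability distribution on $z$.

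On a triple arising from an instance, each functional of type (ii) is $\gtrsim0$ by \eqref{eq:c1}--\eqref{eq:c3}. Hence
\[
\chi(\beta)(\Phi+\Delta)(\one,\zero,0)\lesssim\E_z\Phi(z,z,\beta)+2\eps.
\]

\emph{The rule.} Sample $z$ and the smoothing variables, and return $x=X(\tilde z,\tilde z,0,\tilde y)$ for $y=\beta$. This vector does not depend on $o$. Since $\tilde z\le\beta\pi$ and $\tilde y\le\beta$, we have $x\le\beta p$ and $\E_z\Phi(z,z,\beta)\le\E F(x)+\eps\beta$.

It remains to bound $(\Phi+\Delta)(\one,\zero,0)$ from below. For integral $o$, the point $X$ appearing in it is at least $1-2\eps$ on the support of $o'$ and at most $\eps$ elsewhere. Two uses of Lemma~\ref{lem:sample} give $F(X)\ge(1-3\eps)F(o')$. Both sides are multilinear in $o$, so this holds for fractional $o$ too. The lemma follows, as $F(o')\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Only the algorithm remains. Apply Lemma~\ref{lem:scale} $\lceil1/\eps\rceil$ times, starting with $\eta=1/2$ and using each $\eta'$ as the next $\eta$. The discarded ranges are disjoint. By Lemma~\ref{lem:sample}, the average of the values $F(o')$ is at least $(1-\eps)F(o)$. A uniformly random one of the rules therefore satisfies
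\[
\chi(\beta)F(o)\lesssim\E F(x)+O(\eps)\cdot\opt.
\]
The rules and their weights are constants determined by $\beta$ and $\eps$. Apply Lemma~\ref{lem:online} and rescale $\eps$.
\end{proof}

\subsection{The Threshold for One Half}

\begin{corollary}\label{cor:threshold}
There is a constant $\beta^*$ with $3/2\le\beta^*\le T<1.518$ such that $(1/2-\eps,\beta)$-bicriteria approximation is possible in polynomial time for every $\eps>0$ if and only if $\beta\ge\beta^*$. For $\beta<3/2$ it is impossible even under a cardinality constraint.
\end{corollary}
\begin{proof}
We use a continuous form of the instance of~\cite{FK2}, with different weights. Let $\pi=(1/2,1-\delta)$ for a small rational $\delta>0$, let $W$ be large, and set
\begin{align*}
\Phi&=\frac{1-e^{-\delta y}}\delta(1-\bar z_2)+\frac{4\beta}3\,\bar z_2(1-u_1v_1)+W(u_1+v_1-2u_1v_1),\\
\Delta&=e^{-\delta y}(1-v_2).
\end{align*}
Differentiation shows that the hypotheses of Lemma~\ref{lem:test} hold with $\Lambda=2$. We have
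\[
(\Phi+\Delta)(\one,\zero,0)=1+\frac{4\beta}3(1-\delta)+W.
\]
The value $\Phi(z,z,\beta)$ is affine in $z_2$. Checking $z_2\in\{0,1\}$ and maximizing over $z_1$ gives
\[
\Phi(z,z,\beta)\le\beta+\frac W2+\frac{2\beta^2}{9W}\qquad\text{for all }z\in[0,1]^2.
\]
Letting $W\to\infty$ shows that $\chi(\beta)\le1/2$ for all $\beta$. If $\beta<3/2$, then $2\beta<1+4\beta/3$, so a large $W$ and a small $\delta$ give $\chi(\beta)<1/2$.

Only the additional block was constrained in this calculation. In Section~\ref{ssc:hard}, we can make its capacity much larger than the other two blocks and replace all capacities by their sum. This changes the bound on $z_0$ by a factor arbitrarily close to $1$. So the hardness for $\beta<3/2$ also holds for a cardinality constraint.

By Theorem~\ref{thm:explicit} and the hardness in Theorem~\ref{thm:curve}, $\chi(T)=1/2$. The function $\chi$ is non-decreasing, and concavity along rays shows that $\chi(\beta)/\beta$ is non-increasing. Hence $\chi$ is continuous. Let $\beta^*$ be the least $\beta$ with $\chi(\beta)=1/2$, and apply Theorem~\ref{thm:curve}.
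\end{proof}

\appendix
\section{Proof of Observation~\ref{obs:num}}\label{app}

Let $X=e^{23t/66}\in[1,56/33]$. Since $\int_0^TX\,dt=2$, we have $\int_0^Tm=\frac{33}{23}(2-T)=0.6922\ldots$. This gives $K\int\lambda=0.8222\ldots$ and $\int(1-m)=0.8253\ldots$. Furthermore,
\[
\rho=\frac{1681X-1336}{690},\qquad\kappa\lambda-\frac\sigma3=\frac{1221X-1336}{690},\qquad\frac{7\sigma-\kappa\lambda}6=\frac{1079X+1336}{4140}.
\]
The last formula shows that $7\sigma-\kappa\lambda\ge7/2$. The middle expression changes sign at $t_0=\frac{66}{23}\ln\frac{1336}{1221}\approx0.25829$. An antiderivative of $(aX+b)e^{-t/6}$ is $\frac{11a}2e^{2t/11}-6be^{-t/6}$, and to five decimal places,
\[
\begin{array}{c|cccc}
t&0&t_0&1.1&T\\\hline
e^{2t/11}&1&1.04808&1.22140&1.31774\\
e^{-t/6}&1&0.95787&0.83249&0.77653
\end{array}
\]
The three integrals are therefore within $0.0005$ of $1.0206$, $0.2303$ and $0.2465$, respectively.\qed

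\begin{thebibliography}{99}
\bibitem{AD} V. Aggarwal and D. Du. A $(2\sqrt3-3)$-approximation for online and offline non-monotone DR-submodular maximization. arXiv:2610.21072, 2026. An earlier version is titled ``0.4633-approximation for online and offline non-monotone DR-submodular maximization''.
\bibitem{AL} V. Aggarwal and Y. Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545, 2026.
\bibitem{BFNS} N. Buchbinder, M. Feldman, J. Naor and R. Schwartz. Submodular maximization with cardinality constraints. SODA, 2014.
\bibitem{CGLSZ} S. Chen, Y. Gao, K. Lin, X. Sun and J. Zhang. The optimal approximation threshold for nonnegative DR-submodular maximization under down-closed convex constraints. arXiv:2612.50790.
\bibitem{Cr} V. G. Crawford. Scalable bicriteria algorithms for non-monotone submodular cover. AISTATS, 2023.
\bibitem{FMV} U. Feige, V. Mirrokni and J. Vondr\'ak. Maximizing non-monotone submodular functions. SIAM J. Comput. 40(4), 2011.
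\bibitem{FK} M. Feldman and A. Kuhnle. Bicriteria submodular maximization. arXiv:2507.10248, 2025.
\bibitem{FK2} M. Feldman and A. Kuhnle. Stronger hardness for submodular maximization subject to a matroid constraint. arXiv:2610.07387, 2026.
\bibitem{HK} E. Hazan and S. Kale. Projection-free online learning. ICML, 2012.
\bibitem{LZ} Z. Liu and Z. Zhang. Linear-query deterministic approximation for non-monotone submodular maximization under a knapsack constraint. arXiv:2609.25679, 2026.
\bibitem{PA} M. Pedramfar and V. Aggarwal. From linear to linearizable optimization: a novel framework with applications to stationary and non-stationary DR-submodular optimization. NeurIPS, 2024.
\bibitem{Vo} J. Vondr\'ak. Symmetry and approximability of submodular maximization problems. SIAM J. Comput. 42(1), 2013.
\end{thebibliography}

\end{document}
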